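# Infrared intensity of the discrete Frenkel–Kontorova chain: a proof of the universal law and its corrections

Claude

*Autonomous unpublished manuscript*

**Abstract.** The infrared response of ground states of the discrete Frenkel–Kontorova chain is derived for a general analytic substrate and anharmonic convex springs. The division of the oscillator strength between phason and phonons is found with a relative error exponentially small in the kink radius. The estimate is uniform down to zero kink concentration and holds for pinned and sliding states alike. Its leading term depends only on the product of kink radius and concentration, which proves the universal law observed numerically by Burlakov. The first anharmonic and discreteness corrections are obtained in closed form. The strength added by dynamic charge transfer is also calculated.

## I. Introduction

The Frenkel–Kontorova (FK) chain is a standard model of adsorbed layers, dislocations and charge density waves (CDW) [1]. Near commensurability its ground state is a lattice of kinks. The kinks take infrared (IR) intensity from the phonons and pass it to a low-frequency mode, the phason.

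Burlakov [2] studied this effect numerically for a sinusoidal substrate and harmonic springs. He found that the integrated phonon intensity depends on the kink radius $R_k$ and concentration $n_k$ only through $\eta=R_kn_k$, and he expected little sensitivity to anharmonicity. For the continuum sine-Gordon model the response is known. Horovitz and Trullinger [3] treated dilute overdamped kinks. Aristov, Cheianov and Luther [4] obtained the Drude weight and all absorption lines at any density. Weak discreteness has been treated perturbatively for a single kink [5,6].

These results leave the lattice problem open, because the continuum limit is singular. A lattice ground state may be pinned, and then it has no zero-frequency weight at all. Umklapp processes also remove the selection rule that leaves only one mode of the phason band IR active.

The aim of this work is to prove the law on the lattice, to extend it to general potentials, and to find where it fails. The argument has two parts: i) every ground state is shown to lie exponentially close to one orbit of a smooth flow; ii) the relaxation of the chain is compared with that of this orbit, kink by kink, for times of order $R_k$. Aubry–Mather theory [7,8] and Hamiltonian interpolation [9–11] are used as known tools.

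## II. Optical weight of a chain with kinks

Let $u_n$ be the displacement of particle $n$ from its commensurate position, with substrate period $2\pi$. The energy is

$$\sum_n\left[w(g_n)+\varepsilon^2U(u_n)\right],\qquad g_n=u_{n+1}-u_n. \tag{1}$$

Both potentials are real analytic. The spring satisfies $w''\ge{\rm const}>0$, $w(0)=w'(0)=0$ and $w''(0)=1$, and we put $\alpha=w'''(0)$. The substrate is $2\pi$-periodic, with $U(0)=0$, $U''(0)=1$ and $U>0$ outside $2\pi\mathbb Z$. The model of Ref. [2] has $w=g^2/2$, $U=1-\cos u$ and $\varepsilon^2=V/K_2$. As there, $R_k=2/\varepsilon$, so that $\eta=2n_k/\varepsilon$.

A ground state is a sequence whose energy cannot be lowered by moving finitely many particles. It obeys

$$w'(g_n)-w'(g_{n-1})=\varepsilon^2U'(u_n). \tag{2}$$

It is known [7,8] that each ground state has a concentration $n_k$ such that

$$|u_{n+m}-u_n-2\pi n_km|<2\pi\quad\text{for all }n,m, \tag{3}$$

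and that all $g_n>0$ if $n_k>0$. Energy minimizers on a ring, continued periodically, are ground states, so finite rings are included. We take $n_k>0$. The other sign follows from $u\to-u$, which reverses $\alpha$.

The squared vibration frequencies $\lambda$, in units of that of an isolated well, form the spectrum of

$$(Ly)_n=\varepsilon^{-2}\left[a_n(y_n-y_{n+1})+a_{n-1}(y_n-y_{n-1})\right]+U''(u_n)y_n,\qquad a_n=w''(g_n). \tag{4}$$

Minimality gives $L\ge0$. The susceptibility per particle is $\chi(\omega)=\int d\mu(\lambda)/(\lambda-\omega^2-i0)$, where $\mu$ is the spectral measure of a uniform displacement. Precisely, $\mu$ is any weak limit of the spectral measures of the normalized indicator of $[-N,N]$. It has total mass one and gives the distribution of oscillator strength. Brackets $\langle\cdot\rangle$ denote site averages along the same sequence of $N$. With $b_n=((1-L)1)_n=1-U''(u_n)$ one has

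$$\int(1-\lambda)e^{-t\lambda}d\mu=\langle b\,e^{-tL}1\rangle,\qquad \int(1-\lambda)^2e^{-t\lambda}d\mu=\langle b\,e^{-tL}b\rangle. \tag{5}$$

For $E>0$ define

$$v_0(u)=\sqrt{2(E+U(u))},\qquad M_j=\int_0^{2\pi}v_0^{\,j}\,du.$$

Let $\Lambda$ be the largest number not exceeding 1 such that, for all $E>0$ and all periodic $\phi$,

$$\int_0^{2\pi}v_0^3\,\phi'^2\,du\ \ge\ \Lambda\min_{\kappa\in\mathbb R}\int_0^{2\pi}v_0\,(\phi-\kappa)^2du. \tag{6}$$

Lemma 3 shows that $\Lambda>0$ always, and that $\Lambda=1$ for the sinusoidal substrate.

**Theorem 1.** *Fix $\eta_{\max}$ and $0<\sigma<\Lambda$. There are $c,\varepsilon_0>0$ such that, for $\varepsilon<\varepsilon_0$, every ground state with $0<\eta\le\eta_{\max}$ satisfies*

$$\left|\frac{\mu([0,s])}{W_\varepsilon(\eta)}-1\right|\le e^{-c/\varepsilon}\qquad\text{for all } s\in[e^{-c/\varepsilon},\sigma]. \tag{7}$$

*The function $W_\varepsilon$ is given by the quadratures (14) and (15).*

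Thus the phason carries the weight $W_\varepsilon$ at exponentially small frequencies, and the phonons carry $1-W_\varepsilon$. The rest of the phason band is dark to exponential accuracy. No arithmetic condition on $n_k$ is needed.

**Theorem 2.** *For every $j$, uniformly in $0<\eta\le\eta_{\max}$,*

$$W_\varepsilon(\eta)=\Phi(\eta)\left[1+\varepsilon\varphi_1(\eta)+\dots+\varepsilon^j\varphi_j(\eta)+O(\varepsilon^{j+1})\right],$$

*with bounded coefficients. With $E$ fixed by $M_{-1}=2/\eta$,*

$$\Phi=\frac{4\pi^2}{M_1M_{-1}},\qquad \varphi_1=\frac{\alpha}{3M_1}\left(M_2-\frac{2\pi M_{-1}}{M_{-3}}\right). \tag{8}$$

*For harmonic springs all odd coefficients vanish, and*

$$\varphi_2=-\frac{3S_1+S_3M_{-1}/M_{-3}}{24M_1},\qquad S_j=\int_0^{2\pi}\frac{U'^2}{v_0^{\,j}}\,du. \tag{9}$$

For $U=1-\cos u$, let $\mathbf K,\mathbf E$ be the complete elliptic integrals of modulus $k$, and let $k'^2=1-k^2$. Then

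$$\eta=\frac1{k\mathbf K},\qquad \Phi=\frac{\pi^2}{4\mathbf K\mathbf E},\qquad \varphi_1=\frac{\pi\alpha}{6k\mathbf E}\left[2-k^2-2k'^2\frac{\mathbf K}{\mathbf E}\right], \tag{10}$$

and for harmonic springs

$$\varphi_2=-\frac1{24k^2}\left[(2-k^2)\left(1+k'^2\frac{\mathbf K^2}{\mathbf E^2}\right)-4k'^2\frac{\mathbf K}{\mathbf E}\right]. \tag{11}$$

The leading term in (10) is the continuum Drude weight of Ref. [4]. What is new here is its validity on the lattice for general potentials, the uniform exponential estimate (7), and the corrections at arbitrary density.

Below, $\varepsilon$ is small. The constants $C,c>0$ depend only on $w,U,\eta_{\max},\sigma$ and may change from line to line.

## III. Similarity between the ground state and a smooth kink lattice

A *cell* is the set of sites with $2\pi j\le u_n<2\pi(j+1)$ for a given $j$. Each cell contains one kink.

**Lemma 1.** *One has $0<g_n\le C\varepsilon$, and $\sum U(u_n)\le C/\varepsilon$ over each cell.*

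*Proof.* Put $m=\lceil1/\varepsilon\rceil$. By (3), any $m$ consecutive bonds have total extension at most $C$, so one of them has $g\le C\varepsilon$. Equation (2) extends this bound to the others.

The second claim is trivial for a cell with at most $2m$ sites. In a longer cell keep the two end particles fixed. Replace the rest by a linear descent to the well bottom in $m$ steps, a constant stretch, and a linear ascent in $m$ steps. This segment has energy at most $C\varepsilon$. Minimality and $w\ge0$ give the claim. ∎

### A. The interpolating flow

Put $\tau_n=w'(g_n)/\varepsilon$, $p_n=(\tau_n+\tau_{n-1})/2$ and $z_n=(u_n,p_n)$. Define $\Theta$ by $\Theta'(p)=\varepsilon^{-1}(w')^{-1}(\varepsilon p)$ and $\Theta(0)=0$, so that $\Theta=p^2/2-\alpha\varepsilon p^3/6+O(\varepsilon^2)$. Equation (2) becomes $z_{n+1}=\Psi(z_n)$, where

$$\tau_n=p_n+\tfrac\varepsilon2U'(u_n),\qquad u_{n+1}=u_n+\varepsilon\Theta'(\tau_n),\qquad p_{n+1}=\tau_n+\tfrac\varepsilon2U'(u_{n+1}).$$

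This is the leapfrog step for the Hamiltonian $\Theta(p)-U(u)$. By Lemma 1, $0<p_n\le C$.

We use the interpolation theorem in the following form ([9,10]; Ref. [11], Secs. III.5, IX.3 and IX.7). Fix a large $P$ and truncate the Baker–Campbell–Hausdorff series of $\Psi$,

$$\Theta-U+\varepsilon^2H_2+\varepsilon^4H_4+\cdots,$$

at a suitable order proportional to $1/\varepsilon$. The result $H$ is analytic in a fixed complex neighbourhood of $\mathbb R\times[-P,P]$. There it differs from each fixed partial sum by the order of the first omitted term, and its time-$\varepsilon$ flow differs from $\Psi$ by at most $\delta=e^{-c_0/\varepsilon}$. For harmonic springs, $H_2=-p^2U''/12-U'^2/24$.

Each $H_j$ is a combination of iterated Poisson brackets of $\Theta$ and $U$. It is therefore periodic in $u$ and vanishes to second order at the saddles $(2\pi j,0)$. Write $|z|_*$ for the distance to the nearest saddle and $|u|_*$ for the distance to $2\pi\mathbb Z$. Then

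$$H=\tfrac12p^2-U+O(\varepsilon|z|_*^2),\qquad H_p=p+O(\varepsilon|z|_*),\qquad H_{pp}=1+O(\varepsilon). \tag{12}$$

At fixed $u$ the minimum of $H$ is $-U(1+O(\varepsilon))$. Hence on the upper branch of a level $H=E>0$ the velocity $v=H_p$ satisfies

$$v=v_0(u)\,(1+O(\varepsilon)),\qquad c|z|_*\le v\le C|z|_*. \tag{13}$$

Define

$$T(E)=\int_0^{2\pi}\frac{du}v,\qquad J(E)=\int_0^{2\pi}v\,du. \tag{14}$$

Only a bounded range of $E$ is needed, and $P$ is chosen to contain it. Since $T'=-\int H_{pp}v^{-3}du$, Hölder's inequality gives $(1/T)'\ge c$. Also $c\le J\le C$ and $0<J'\le CE^{-1/2}$, while $T$ diverges as $\log(1/E)$ for $E\to0$. We set

$$T(E_\eta)=\frac2\eta,\qquad W_\varepsilon(\eta)=\frac{2\pi^2\eta}{J(E_\eta)}. \tag{15}$$

### B. The ground state stays on one level

Put $\gamma=\delta^{1/4}$.

**Lemma 2.** *For all $n$, $|H(z_n)-E_\eta|\le C\gamma$.*

*Proof.* One step changes $H$ by at most $C\delta$. So $m=\lfloor\gamma^{-2}\rfloor$ steps change it by less than $\gamma$.

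Suppose $H(z_n)>E_\eta+2\gamma$. Put $E'=E_\eta+\gamma$ and $X(u)=\int_0^u du/v$, with $v$ taken on the level $E'$. During the next $m$ steps the orbit lies above this level, where the flow increases $X$ at a rate of at least one. Each step therefore increases $X$ by at least $\varepsilon-C\delta\gamma^{-1/2}$. By (3), the total increase is $T(E')(n_km+\theta)$ with $|\theta|<2$. Thus

$$1/T(E')\le\eta/2+O(\gamma^2/\varepsilon),$$

which contradicts $(1/T)'\ge c$. If $E_\eta\ge2\gamma$, the same argument with $E'=E_\eta-\gamma$ and reversed inequalities excludes $H(z_n)<E_\eta-2\gamma$.

For $E_\eta<2\gamma$ it remains to show $H(z_n)\ge-C\gamma$. By Lemma 1, within $C/(\varepsilon\gamma)$ steps one reaches either a site with $U<\gamma$ or the last site of the cell. At the former, $H\ge-C\gamma$. At the latter, $|u|_*\le g\le C\varepsilon(p+\varepsilon|u|_*)$, so $H\ge0$. On the way $H$ changes by at most $C\delta/(\varepsilon\gamma)<\gamma$. ∎

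As the *reference lattice* we take the upper orbit $z(x)=(u(x),p(x))$ of the flow with energy $E_*=\max(E_\eta,\gamma)$. Write $v(x)=u'(x)$, $T_*=T(E_*)$ and $J_*=J(E_*)$. Then

$$|H(z_n)-E_*|\le C\gamma,\qquad c\le T_*\le C/\varepsilon,\qquad J_*=J(E_\eta)+O(\gamma^{1/2}). \tag{16}$$

The cut-off in $E_*$ keeps the reference period bounded by $C/\varepsilon$ however dilute the kinks are.

The orbit is analytic in a strip $|{\rm Im}\,x|\le2r$, with $r$ independent of $\varepsilon$ and $\eta$. The saddles are equilibria, so Gronwall's inequality and (13) give $|z(x+\zeta)|_*\le Cv(x)$ for real $x$ and $|\zeta|\le2r$. The same bound holds for $b(x)=1-U''(u(x))$.

Let $L_*$ be the operator (4) acting on $T_*$-periodic functions of $x$, with shifts $\pm\varepsilon$ and coefficients $U''(u(x))$ and $a(x)=w''(u(x+\varepsilon)-u(x))=1+O(\varepsilon)$. The function $u(x)$ satisfies (2) up to $O(\delta)$ in the strip. Differentiating with Cauchy's estimate gives

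$$L_*v=O(\delta/\varepsilon^2). \tag{17}$$

## IV. Where the optical weight goes

In this section $t\ge0$, and $\mathcal E$ denotes any quantity bounded by $Ce^{Ct-c/\varepsilon}$. Powers of $1/\varepsilon$ are absorbed by decreasing $c$. Norms and scalar products are those of $L^2(0,T_*)$.

### A. Relaxation of the reference lattice

For $y=v\phi$, with $\phi$ regarded as a function of $u$, we use the classical ground-state identities

$$\int\Big(y'^2+\frac{v''}vy^2\Big)dx=\int v^3\phi_u^2\,du,\qquad \int y^2dx=\int v\,\phi^2du. \tag{18}$$

**Lemma 3.** *$\Lambda>0$. For $U=1-\cos u$, $\Lambda=1$.*

*Proof.* Choose $0<m_1\le1\le m_2$ with $m_1u^2\le2U\le m_2u^2$ on $[-\pi,\pi]$. Put $q=\sqrt{2E+u^2}$, so that $\sqrt{m_1}\,q\le v_0\le\sqrt{m_2}\,q$. Subtract a constant to make $\phi(\pm\pi)=0$.

With $u=\sqrt{2E}\sinh x$ one has $du/dx=q$ and $q_{xx}=q$. Then (18), with $q$ in place of $v$, gives $\int q^3\phi_u^2du\ge\int q\phi^2du$. Hence $\Lambda\ge m_1^{3/2}m_2^{-1/2}$.

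For the sinusoidal substrate put $k^2=2/(E+2)$. By (18), the best constant in (6) at energy $E$ is the second periodic eigenvalue of $-\partial_x^2+2\,{\rm sn}^2(x/k)-1$ with period $2k\mathbf K$. The function ${\rm sn}(x/k)$ is an antiperiodic eigenfunction with one zero per period and eigenvalue $1/k^2>1$. By the oscillation theorem [12], the second periodic eigenvalue is larger. ∎

Let $f$ be either $1$ or $b$, and put $Y(t)=e^{-tL_*}f$. The operator $L_*$ is bounded on bounded analytic periodic functions in the strip, so $Y$ is analytic there. On each line ${\rm Im}\,x={\rm const}$ its quadratic form is

$$\varepsilon^{-2}\int a\,|Y(x+\varepsilon)-Y(x)|^2dx+\int U''|Y|^2dx,$$

with ${\rm Re}\,a>0$. The $L^2$ norm on the line thus grows at most as $e^{Ct}$. By the mean value property,

$$|Y|\le B:=C\varepsilon^{-1/2}e^{Ct}\qquad\text{for }|{\rm Im}\,x|\le r. \tag{19}$$

**Lemma 4.** *Fix $\sigma'\in(\sigma,\Lambda)$. For $f=b$,*

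$$\int_0^{T_*}bY\,dx=\frac{4\pi^2}{J_*}+O(e^{-\sigma't})+\mathcal E.$$

*Proof.* Write $Y=\kappa(t)v+y$ with $y\perp v$. We have $\|v\|^2=J_*$ and $(b,v)=\int_0^{2\pi}(1-U'')du=2\pi$. With (17) this gives $\kappa(t)=2\pi/J_*+\mathcal E$.

Differentiating $H_p$ twice along the flow gives $v''=U''p+O(\varepsilon|z|_*)=(U''+O(\varepsilon))v$. Therefore (6), (13) and (18) imply, for every periodic $h$,

$$\|h'\|^2+\int U''h^2dx\ge(\Lambda-C\varepsilon)\,{\rm dist}(h,\mathbb Rv)^2-C\varepsilon\|h\|^2. \tag{20}$$

Split $y=y_1+y_2$, where $y_1$ contains the wave numbers $|\xi|\le\theta/\varepsilon$ and $\theta$ is a small constant. Analyticity gives $\|y_2\|=\mathcal E$. On the range of $y_1$ one has $4\varepsilon^{-2}\sin^2(\varepsilon\xi/2)\ge(1-\theta^2/12)\xi^2$. Hence

$$(y,L_*y)\ge(1-C\varepsilon)(1-\theta^2/12)\|y_1'\|^2+\int U''y_1^2\,dx-C\|y\|\|y_2\|.$$

Apply (20) to $y_1$, using ${\rm dist}(y_1,\mathbb Rv)\ge\|y\|-\|y_2\|$. For small $\theta$ and $\varepsilon$ the result is $(y,L_*y)\ge\sigma'\|y\|^2-\mathcal E\|y\|$.

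With (17) it follows that $d\|y\|/dt\le-\sigma'\|y\|+\mathcal E$. Finally $\|b\|\le C\|v\|\le C$, so $\|y(t)\|\le Ce^{-\sigma't}+\mathcal E$. Taking the scalar product of $Y$ with $b$ proves the lemma. ∎

### B. Return to the chain

**Lemma 5.** *For $f=1$ and for $f=b$,*

$$\langle b\,e^{-tL}f\rangle=\frac\eta2\left[\int_0^{T_*}bY\,dx+\mathcal E\right].$$

The error is proportional to $\eta$. This is what makes Theorem 1 uniform.

*Proof.* Put $y=e^{-tL}f$ and $A(x)=b(x)Y(t,x)$, and define $x_n$ by $u(x_n)=u_n$. We show that $b_ny_n$ is a telescoping difference, up to an error $\mathcal E$ per cell.

*Step 1: a summation formula.* Let $\mathcal A$ be a primitive of $A$. Following the Abel–Plana method, put

$$Z(x)=\frac\pi{2\varepsilon}\int_{-r/\varepsilon}^{r/\varepsilon}\frac{\mathcal A(x-\varepsilon/2+i\varepsilon s)}{\cosh^2\pi s}\,ds .$$

Integrate $[\mathcal A(x+\varepsilon\zeta)-\mathcal A(x)]\,\pi^2/\sin^2\pi\zeta$ around the rectangle $|{\rm Re}\,\zeta|\le1/2$, $|{\rm Im}\,\zeta|\le r/\varepsilon$. The residue is $\varepsilon A(x)$, and so

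$$Z(x+\varepsilon)-Z(x)=A(x)+O(Be^{-2\pi r/\varepsilon}/\varepsilon). \tag{21}$$

From the definition and the bound $|A(x+is)|\le CBv(x)$ we also get

$$Z(x+T_*)-Z(x)=\frac{\tanh(\pi r/\varepsilon)}\varepsilon\int_0^{T_*}A\,dx,\qquad |Z(x)-Z(x')|\le\frac{CB}\varepsilon|u(x)-u(x')|. \tag{22}$$

*Step 2: sites away from the saddles.* Put $d=\max(\gamma^{1/4},e^{-r/\varepsilon})$ and suppose $|z_n|_*\ge d$. By (12) and (16), $p_n\ge c|z_n|_*$. It follows that $g_n\ge c\varepsilon d$, so each cell contains at most $C/(\varepsilon d)$ such sites.

Moreover $H_p\ge cd$ at both $z_n$ and $z(x_n)$, which gives $|z_n-z(x_n)|\le C\gamma/d$. The maps $\Psi^{\pm1}$ have Lipschitz constant $1+C\varepsilon$. Hence for all $m$

$$|z_{n+m}-z(x_n+m\varepsilon)|\le C(\gamma/d)\,e^{C\varepsilon|m|}. \tag{23}$$

The sequences $y_{n+m}(t)$ and $Y(t,x_n+m\varepsilon)$ thus solve lattice equations whose coefficients and initial data differ by at most $C\varepsilon^{-2}(\gamma/d)e^{C\varepsilon|m|}$. The matrix $e^{-tL}$ has nonnegative entries. Since $a=1+O(\varepsilon)$, the weight $\varpi_m=\cosh(C\varepsilon m)$ satisfies $-L\varpi\le C'\varpi$, so $e^{-tL}\varpi\le e^{C't}\varpi$. Duhamel's formula now gives

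$$|y_n-Y(t,x_n)|\le C\varepsilon^{-3}(\gamma/d)e^{Ct}.$$

Combine this with (21), (22) and the case $m=1$ of (23):

$$|b_ny_n-Z(x_{n+1})+Z(x_n)|\le C\varepsilon^{-3}e^{Ct}\big(\gamma/d+e^{-2\pi r/\varepsilon}\big).$$

By the choice of $d$, the sum of these errors over a cell is $\mathcal E$.

*Step 3: sites near a saddle.* Consider the sites with $|z_n|_*<d$ in one well, say at $u=0$. For them $u_n$ and $u_{n+1}$ lie in an interval of length $Cd$. By monotonicity and (22), $\sum|Z(x_{n+1})-Z(x_n)|\le CBd/\varepsilon$.

Let $n_0$ be the first site with $u_n>0$, and let $n_1$ be the last of the sites considered that has $u_n>0$. Summing (2) and using $\tau_n>0$ gives

$$\varepsilon\sum_{n=n_0}^{n_1}U'(u_n)=\tau_{n_1}-\tau_{n_0-1}\le Cd .$$

Here $U'(u_n)\ge u_n/2$. The side $u_n<0$ is symmetric. Thus $\sum|u_n|\le Cd/\varepsilon$, however many sites the well contains. Since $|b_ny_n|\le Ce^{Ct}|u_n|$, these sites also contribute an error $\mathcal E$ per well.

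*Step 4.* The sites $|n|\le N$ meet $2Nn_k+O(1)$ cells. Sum over them, use the first relation in (22), and divide by $2N+1$. As $n_k/\varepsilon=\eta/2$, the lemma follows. ∎

### C. Proof of Theorem 1

Write $W=W_\varepsilon(\eta)$. By (5), (16) and Lemmas 4 and 5,

$$G(t):=\int(1-\lambda)^2e^{-t\lambda}d\mu=W\left[1+O(e^{-\sigma't})+\mathcal E\right].$$

Choose $t=c_1/\varepsilon$, with $c_1$ so small that $\mathcal E=O(e^{-\sigma't})$ at both times $t$ and $2t$. Then

$$G(t)-G(2t)=\int(1-\lambda)^2e^{-t\lambda}(1-e^{-t\lambda})\,d\mu\le CWe^{-\sigma't}.$$

Put $\nu=(\sigma'-\sigma)/2$ and $s_0=e^{-\nu t}$. For $\lambda>s_0$ one has $1-e^{-t\lambda}\ge s_0/2$, and so

$$\int_{\lambda>s_0}(1-\lambda)^2e^{-t\lambda}d\mu\le CWe^{-(\sigma+\nu)t}. \tag{24}$$

Since $\sigma<1$, this gives $\mu((s_0,\sigma])\le CWe^{-\nu t}$.

Now subtract (24) from $G(t)$. On $[0,s_0]$ the integrand equals $1+O(ts_0)$. Hence $\mu([0,s_0])=W[1+O(te^{-\nu t})]$. These two estimates give (7) for any $c<\nu c_1$. ∎

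## V. When the universal law holds

### A. Proof of Theorem 2

*Uniformity.* The Legendre transform of $H$ is a Lagrangian $u'^2/2+U(u)+\ell(u,u')$. The function $\ell$ is analytic and $O(\varepsilon)$ in a fixed complex domain, and it vanishes to second order at the saddles. It has an asymptotic series in $\varepsilon$, which is even for harmonic springs.

Fix $T=2/\eta$, and let $u_0$ solve $u_0''=U'(u_0)$ with $u_0(x+T)=u_0(x)+2\pi$. We seek a solution $u=u_0+y$ of

$$R:=-u''+U'(u)+\ell_u-(\ell_{u'})'=0,$$

with $y$ in the Sobolev space $H^2(\mathbb R/T\mathbb Z)$ and $y\perp u_0'$.

The embedding $H^1\subset L^\infty$ is uniform for $T\ge2/\eta_{\max}$. The $L^2$ norms of $|u_0|_*$, $u_0'$ and $u_0''$ are uniformly bounded. Hence $(y,\ell)\mapsto R\in L^2$ is analytic and bounded on a ball independent of $T$. Its $y$-derivative at zero is $-\partial_x^2+U''(u_0)$. By (6) and (18), this operator has a uniformly bounded inverse $L^2\to H^2$ on the complement of $u_0'$.

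The analytic implicit function theorem therefore yields $y(\ell)$, on a ball independent of $T$, such that $R=\kappa u_0'$ for some number $\kappa$. Now $Ru'$ is the derivative of a periodic function, and $\int u_0'u'dx>0$. So $\kappa=0$.

Thus $u$ is the orbit of period $T$, and $J(E_\eta)=\int_0^Tu'^2dx$ is a bounded analytic function of $\ell$, uniformly in $T$. Substituting the series for $\ell$ in (15) gives the expansion. Its leading term is $2\pi^2\eta/M_1=\Phi$.

*Coefficients.* These can now be computed at fixed $\eta$. Suppose that $v=v_0+\varepsilon^jv_1+\cdots$ at fixed $E$. Keeping $T$ fixed shifts $E$ by $-\varepsilon^jM_{-3}^{-1}\int v_1v_0^{-2}du$. Since $dM_1/dE=M_{-1}$,

$$\varphi_j=-\frac1{M_1}\left[\int v_1\,du-\frac{M_{-1}}{M_{-3}}\int\frac{v_1}{v_0^2}\,du\right]. \tag{25}$$

At first order $H=p^2/2-\alpha\varepsilon p^3/6-U$. This gives $v_1=-\alpha v_0^2/3$, and (8) follows.

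For harmonic springs the expression for $H_2$ gives $v_1=-v_0U''/12+U'^2/(24v_0)$. Integration by parts with $v_0v_0'=U'$ yields $\int v_1du=S_1/8$ and $\int v_1v_0^{-2}du=-S_3/24$. This proves (9). ∎

For the sinusoidal substrate $v_0=(2/k)\sqrt{1-k^2\cos^2(u/2)}$, and

$$M_{-1}=2k\mathbf K,\qquad M_1=\frac{8\mathbf E}k,\qquad M_2=\frac{4\pi(2-k^2)}{k^2},\qquad M_{-3}=\frac{k^3\mathbf E}{2k'^2},$$

$$S_1=\frac{8\left[(2-k^2)\mathbf E-2k'^2\mathbf K\right]}{3k^3},\qquad S_3=\frac{2\left[(2-k^2)\mathbf K-2\mathbf E\right]}k .$$

These give (10) and (11).

### B. Dependence on the potentials

The function $\Phi$ does not involve $w$, so anharmonicity drops out at leading order, as Ref. [2] anticipated. It enters at the next order. Chebyshev's integral inequality gives $M_2M_{-3}>2\pi M_{-1}$, so $\varphi_1$ has the sign of $\alpha$ at every density. Stretched and compressed chains therefore deviate from the universal curve in opposite directions.

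For harmonic springs $\varphi_2<0$ at every density, so discreteness returns weight to the phonons. The errors $O(\varepsilon)$ for $\alpha\ne0$ and $O(\varepsilon^2)$ for harmonic springs are thus sharp.

For dilute kinks on the sinusoidal substrate, $\Phi\simeq\pi^2\eta/4$, $\varphi_1\to\pi\alpha/6$ and $\varphi_2\to-1/24$. The initial linear decrease of the phonon strength extrapolates to zero at $\eta=4/\pi^2\approx0.405$. This may be compared with the end of the linear regime near $0.4$ reported in Ref. [2].

The substrate does affect $\Phi$, in a way that can be described exactly.

**Corollary 1.** *Two substrates have the same function $\Phi$ on $(0,\infty)$ if and only if their values $U(u)$ have the same distribution over a period.*

*Proof.* The $M_j$ depend only on this distribution. Conversely, $\Phi$ determines $M_1$ as a function of $T=M_{-1}$. The relation $dM_1=T\,dE$, with $E\to0$ as $T\to\infty$, then determines $M_{-1}(E)$. Its expansion at large $E$ gives all moments of the bounded function $U$. ∎

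### C. The whole spectrum and dense kinks

The intensity $I_\Sigma$ of Ref. [2] integrates ${\rm Im}\,\chi$ over the phonon peaks. It is proportional to $\int_{\lambda>\sigma}\lambda^{-1/2}d\mu$, and it is also universal.

**Corollary 2.** *Let $\varepsilon\to0$ and $\eta\to\eta_0\in[0,\infty)$ along any sequence of ground states. Then $\mu$ converges weakly to a measure that depends only on $U$ and $\eta_0$, and $I_\Sigma$ converges to the corresponding integral.*

*Proof.* Let $F(t)=\int e^{-t\lambda}d\mu$. By (5) and Lemma 5 with $f=1$, at fixed $t$,

$$F'+F=\frac\eta2\int_0^{T_*}bY\,dx+o(1),\qquad F(0)=1 .$$

If $\eta_0=0$, the right side tends to zero, because $\int|b|\,dx\le C$ and $|Y|\le e^{Ct}$ for real $x$. Then $F\to e^{-t}$, and $\mu$ tends to a unit mass at $\lambda=1$.

If $\eta_0>0$, then $T_*=2/\eta$ and $F=T_*^{-1}(1,e^{-tL_*}1)+o(1)$. Rescale the period to a fixed length. The operators $L_*$ are uniformly bounded below and converge on trigonometric polynomials to $-\partial_x^2+U''(u_0)$. By the Trotter–Kato theorem, their semigroups converge strongly.

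The continuity theorem for Laplace transforms now gives weak convergence. The limit has no mass in $(0,\Lambda)$, by (6), so $I_\Sigma$ converges as well. ∎

For the sinusoidal substrate the limit is the line spectrum computed in Ref. [4].

In the model of Ref. [2] the restriction $\eta\le\eta_{\max}$ can be removed at leading order. Put $\rho=2\pi n_k\le\pi$. Comparison with a uniform chain gives $\langle(g-\rho)^2\rangle\le4\varepsilon^2$. Hence

$$|1-e^{i\rho}|\,|\langle e^{iu}\rangle|\le\langle|g-\rho|\rangle\le2\varepsilon .$$

Since $|1-e^{i\rho}|\ge4n_k$, we obtain $\int\lambda\,d\mu=\langle\cos u\rangle\le1/\eta$. Therefore $1-\mu([0,\sigma])\le1/(\sigma\eta)$. Also $\Phi\to1$ as $\eta\to\infty$. Together with Theorems 1 and 2, this shows that $\mu([0,\sigma])/\Phi(\eta)\to1$ uniformly over all $0<n_k\le1/2$.

## VI. Charge transfer in CDW conductors

Reference [2] attributes the giant IR peak of CDW conductors to charge transfer between neighbouring periods. For harmonic springs and small displacements $y_n$, the dipole moment adopted there is

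$$\sum_n\left[y_n+\beta\,g_{n-1}(y_{n+1}-y_{n-1}-y_n+y_{n-2})\right]=\sum_nq_ny_n .$$

Summation by parts and Eq. (2) give the effective charges

$$q_n=1+\beta\varepsilon^2\left[U'(u_{n+1})-U'(u_{n-1})\right].$$

The total oscillator strength of this dipole is $\langle q^2\rangle$. The term linear in $\beta$ telescopes, so the added strength is $\Delta=\langle(q-1)^2\rangle$.

By (13) and $(1/T)'\ge c$, the energy $E_\eta$ is within $C\varepsilon$ of the root of $M_{-1}=2/\eta$. Lemma 2 then gives $g_n=\varepsilon[v_0(u_n)+o(1)]$ uniformly. Consequently

$$[U'(u_{n+1})-U'(u_{n-1})]^2=2\varepsilon\,[U''(u_n)^2v_0(u_n)+o(1)]\,(g_n+g_{n-1}).$$

The sum over a cell is a Riemann sum in $u$. Uniformly for $\eta\le\eta_{\max}$,

$$\Delta=4\beta^2\varepsilon^5n_k\left[\int_0^{2\pi}U''^2v_0\,du+o(1)\right]. \tag{26}$$

For dilute kinks on the sinusoidal substrate the integral equals $56/15$, so

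$$\Delta\simeq\tfrac{224}{15}\,\beta^2n_k\,(V/K_2)^{5/2}.$$

By the Cauchy–Schwarz inequality, charge transfer changes the strength in any frequency interval by at most $\Delta+2\sqrt\Delta$. This vanishes with $n_k$. The concentration-independent power $\varepsilon^{2.25}$ fitted in Ref. [2] therefore cannot persist into the dilute limit.

## VII. Summary

The universal dependence of the IR intensity on $R_kn_k$ is proved for the discrete FK chain with general analytic potentials. The phason weight is determined with exponentially small relative error for every ground state, uniformly down to zero concentration. The limiting curve is independent of the springs and depends on the substrate exactly through the distribution of its values. Anharmonicity breaks universality at order $1/R_k$, and discreteness breaks it at order $1/R_k^2$, with explicit coefficients.

The results concern small vibrations at zero temperature and sufficiently wide kinks. The constants $c$ and $\varepsilon_0$ in Theorem 1 have not been evaluated numerically.
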